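\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cnst}[thm]{Construction}
\newtheorem{alg}{Algorithm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
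\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Explicit Linear Insdel Codes of Rate $1/2-O(\delta)$ and Subfield-Linear Codes at the Half-Singleton Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give explicit codes with linear structure that correct a $\delta$ fraction of adversarial insertions and deletions (insdel errors) in time $O(n^3)$, over fields of constant size $2^{\poly(1/\eps)}$.

We construct linear codes of rate $1/2-2\delta-\eps$. The best previous explicit rates were $(1-4\delta)/8-\eps$, due to Con, Shpilka and Tamo, and $1/2-2\sqrt{\delta}-\eps$, due to Gross, Con and Yaakobi. For every $\delta<1$ we also obtain rate $(1-\delta)^2/8$, where the best efficiently decodable linear codes had rate $\Omega((1-\delta)^4)$. For codes that are linear over a subfield, we settle the trade-off: we achieve rate $(1-\delta)/2-\eps$ for every $\delta\in(0,1)$, which matches the \emph{half-Singleton bound}. Attaining this bound with explicit fully linear codes remains open.
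\end{abstract}

\section{Introduction}

An error-correcting code lets a receiver recover a message from a corrupted transmission. When the corruptions are substitutions or erasures, algebraic geometry (AG) codes give an essentially optimal solution over large constant alphabets. They are explicit, linear and efficiently decodable, and they approach the Singleton bound.

Insertions and deletions are harder to handle, because the receiver no longer knows where in the codeword a received symbol came from. Haeupler and Shahrasbi \cite{HS17} overcame this by attaching a short index to each symbol. Their codes correct a $\delta$ fraction of insdel errors at the optimal rate $1-\delta-\eps$. The indices are the same in all codewords, so these codes are not linear.

Linearity has a real price in this model. A linear code that corrects one deletion has rate at most $1/2$ \cite{AGFC07}, and one that corrects a $\delta$ fraction has rate at most $(1-\delta)/2+o(1)$ \cite{CGHL21}. Random linear codes over large constant fields approach this rate. The challenge, raised in \cite{CGHL21} and again in \cite{CST22,CJLWZ23,GCY25}, is to approach it with explicit codes that can be decoded efficiently.

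\subsection{Basic definitions and notation}

We write $[n]=\{1,\ldots,n\}$ and identify vectors with strings. The rate of a code $\cC\subseteq\Sigma^n$ is $\log|\cC|/(n\log|\Sigma|)$. A code over a field $\F'$ is \emph{linear} if it is an $\F'$-subspace, and \emph{subfield-linear} if it is a subspace over a subfield $\F\subseteq\F'$. A family of such codes is \emph{explicit} if generator matrices can be computed deterministically in time polynomial in the length. Constants hidden in running times and list sizes may depend on all parameters except the length. Decoders may use data computed during the construction.

\begin{defi}
A set of pairs of integers is \emph{monotone} if it can be ordered so that both coordinates strictly increase. A \emph{matching} between strings $x$ and $y$ is a monotone set of pairs $(i,j)$ with $x_i=y_j$. The largest size of a matching is $\LCS(x,y)$.
\end{defi}

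The least number of insertions and deletions that turn $x$ into $y$ is their \emph{edit distance}. It equals $|x|+|y|-2\LCS(x,y)$ and is computable in quadratic time. Suppose that $\LCS(x,y)<(1-\delta)n$ for all distinct $x,y\in\cC$. Then at most one codeword lies within edit distance $\delta n$ of any string. To decode $\cC$ from $\delta n$ errors, it is therefore enough to find $O(1)$ candidates that include the transmitted codeword.

\begin{defi}
Let $\F$ be an extension of $\Fq$ and let $b$ divide $N$. Split $c\in\F^N$ into \emph{blocks} of $b$ consecutive entries. The \emph{sum-rank weight} $\wt_b(c)$ is the sum, over the blocks, of the dimension of the $\Fq$-span of the entries of the block.
\end{defi}

The sum-rank weight is at most the Hamming weight, and the two agree when $b=1$.

\subsection{Previous results}

Cheng, Guruswami, Haeupler and Li proved the following bound for linear codes. Gross, Con and Yaakobi extended it to subfield-linear codes.

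\begin{thm}[Half-Singleton bound \cite{CGHL21,GCY25}]\label{thm:hsb}
A subfield-linear code that corrects a $\delta$ fraction of insdel errors has rate at most $(1-\delta)/2+o(1)$.
\end{thm}

Random linear codes over fields of size $2^{O(1/\eps)}$ come within $\eps$ of this bound \cite{CGHL21}. So do random Reed--Solomon codes over fields of linear size \cite{CGLZ24} and randomly punctured AG codes over fields of constant size \cite{VHT26}. None of these codes is explicit, and none is known to be efficiently decodable up to the bound.

The first explicit asymptotically good linear insdel codes appeared in \cite{CGHL21}. Con, Shpilka and Tamo obtained much better parameters. They also introduced \emph{half-linear} codes, which are codes over $\F_{q^2}$ that are linear over $\Fq$.

\begin{thm}[\cite{CST22}]\label{thm:cst}
For $q=\poly(1/\eps)$ there are explicit linear codes over $\Fq$ of rate $(1-4\delta)/8-\eps$, and explicit half-linear codes of rate $(1-\delta)/4-\eps$, that can be decoded from a $\delta$ fraction of insdel errors in time $O(n^3)$.
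\end{thm}

Gross, Con and Yaakobi \cite{GCY25} improved both rates for small $\delta$. They achieved $1/2-2\sqrt{\delta}-\eps$ for linear codes and $1/2-\delta-\eps$ for half-linear codes, again with $q=\poly(1/\eps)$. Cheng, Jin, Li, Wei and Zheng \cite{CJLWZ23} treated the two extreme regimes. As $\delta\to1$, their linear codes have rate $\Omega((1-\delta)^4)$ with efficient decoding and $\Omega((1-\delta)^2)$ without it, over fields of size $\poly(1/(1-\delta))$. They also gave binary linear codes of rate $1/2-\eps$ for $\delta=\Omega(\eps^3/\log(1/\eps))$.

\subsection{Our results}

For $\delta\in(0,1)$ define
\[
\cR(\delta)=\max\left\{\frac{1-4\delta}{2},\ \max_{a=2,3,\ldots}\frac{1-\delta-1/a}{2(a-1)}\right\}.
\]

\begin{thm}\label{thm:full}
For every $\delta\in(0,1)$ and $\eps\in(0,1/2)$ there is an explicit infinite family of linear codes over a field of size $2^{\poly(1/\eps)}$ that have rate at least $\cR(\delta)-\eps$ and can be decoded from a $\delta$ fraction of insdel errors in time $O(n^3)$.
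\end{thm}

The first term of $\cR(\delta)$ is four times the linear rate in Theorem~\ref{thm:cst}. It replaces the loss $2\sqrt\delta$ of \cite{GCY25} by $2\delta$, and by Theorem~\ref{thm:hsb} a loss linear in $\delta$ is unavoidable. At $\delta=1/4$, where the linear rate in Theorem~\ref{thm:cst} vanishes, we have $\cR(\delta)=1/8$. Taking $a=\lceil 2/(1-\delta)\rceil$ shows that
\[
\cR(\delta)>(1-\delta)^2/8\qquad\text{for all }\delta\in(0,1).
\]

If linearity over a subfield suffices, we obtain the optimal rate in the whole range of $\delta$.

\begin{thm}\label{thm:sub}
For every $\delta\in(0,1)$ and $\eps\in(0,1/2)$ there are fields $\F\subseteq\F'$, with $|\F'|=2^{\poly(1/\eps)}$ and $[\F':\F]=\poly(1/\eps)$, and an explicit infinite family of $\F$-linear codes over $\F'$ that have rate at least $(1-\delta)/2-\eps$ and can be decoded from a $\delta$ fraction of insdel errors in time $O(n^3)$.
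\end{thm}

These results have limits. Theorem~\ref{thm:full} does not reach the half-Singleton bound. The extension degree in Theorem~\ref{thm:sub} is a large constant, whereas half-linear codes have degree two. Finally, our fields are larger, as a function of $\eps$, than those of \cite{CST22,GCY25}. For each fixed $\delta$, though, a field whose size depends only on $\delta$ already gives a rate above what those constructions achieve for any $\eps$.

\subsection{Proof idea}

The starting point is the linear indexing of \cite{CST22}. There the $i$th symbol $c_i$ of an outer codeword is sent as $(c_i,S_ic_i)$, where $S$ is a synchronization string, and the ratio of the two entries reveals the index $S_i$.

\paragraph{Subfield-linear codes.} Sending two entries halves the rate. We store the index in an \emph{order of vanishing} instead. Take many codewords of a base code of rate $r$ as the coefficients of a polynomial $c(X)$, and send $X^{s_i}c_i(X)$, where the shift $s_i$ encodes $S_i$. The overhead is negligible when the degree is much larger than the shifts. The lowest nonzero coefficient of $c(X)$ is a base codeword, and wherever it is nonzero the order of the symbol reveals $s_i$, up to one global constant.

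So when two codewords are matched out of position, almost every matched pair uses a zero of one of their two leading coefficients. There are about $2rn$ such zeros, which is what the half-Singleton bound allows. The main difficulty is that pairs matched in position must fit within the same budget. We handle it by following the order of vanishing along the paths formed by the matching.

\paragraph{Full linear codes.} When $c_i$ and $S_ic_i$ are sent as separate symbols, a matching may pair the second symbol of one group with the first symbol of another. The constructions of \cite{CST22,GCY25} prevent this with buffers of zeros, which cost rate. We use no buffers and allow such matchings. All the symbols along a misaligned stretch are then multiples of one another, by factors from the small field $\Fq$ that contains the indices. The stretch may have large Hamming weight, but it has rank one over $\Fq$. An outer code with large \emph{sum-rank} distance therefore pays about one unit per stretch, however long the stretch is. Sending $a$ multiples of each symbol, instead of two, handles large $\delta$.

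\paragraph{The outer code.} Both constructions use one outer code. It is linear over its own alphabet, has nearly optimal sum-rank distance, and can be list recovered up to capacity. We obtain it by intersecting an interleaved linearized AG code, in the sense of Berardini and Caruso \cite{BC24}, with an expander code.

\subsection{Organization of the paper}

Section~\ref{sec:insdel} states the properties of the outer code and derives Theorems~\ref{thm:sub} and~\ref{thm:full}. Section~\ref{sec:outer} constructs the outer code. Section~\ref{sec:open} lists open questions.

\section{Linear Insdel Codes over Finite Alphabets via Sum-Rank Codes}\label{sec:insdel}

The following theorem describes the outer code. It is proved in Section~\ref{sec:outer}.

\begin{thm}\label{thm:outer}
Let $0<\xi<1/2$, let $b$ and $L$ be positive integers, and let $q\ge(20/\xi)^2$ be a square prime power. There is $m=\poly(b,L,1/\xi)$ such that for $\F=\F_{q^m}$ and every $0<\kappa\le1-\xi$ there is an explicit infinite family of $\F$-linear codes $\cB\subseteq\F^N$, with $b\mid N$, that have the following properties.
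\begin{enumerate}
\item The rate of $\cB$ is at least $\kappa-\xi$.
\item Every nonzero $c\in\cB$ has $\wt_b(c)\ge(1-\kappa)N$. In particular, it has at most $\kappa N$ zeros.
\item Given $\Fq$-subspaces $W_1,\ldots,W_N\subseteq\F$ of dimension at most $L$, one can compute in time $O(N^3)$ a list of $O(1)$ codewords. The list contains every $c\in\cB$ such that $c_i\in W_i$ for at least $(\kappa+\xi)N$ indices $i$.
\end{enumerate}
\end{thm}

We also need indices and expanders. A string $S$ of length $N$ is \emph{$\eta$-self-matching} if every matching between $S$ and itself has at most $\eta N$ pairs $(i,j)$ with $i\ne j$. Synchronization strings have this property \cite[Section~6]{HS17}, and \cite{CHLSW19} constructs them deterministically.

\begin{thm}[\cite{HS17,CHLSW19}]\label{thm:sync}
For every $\eta\in(0,1)$ there is $p=\poly(1/\eta)$ such that an $\eta$-self-matching string in $[p]^N$ can be constructed in time $\poly(N)$.
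\end{thm}

The next lemma is the repositioning procedure of Haeupler, Shahrasbi and Sudan \cite{HSS18}.

\begin{lemma}\label{lem:repos}
Let $S\in[p]^N$ be $\eta$-self-matching and let $K$ be a positive integer. Suppose we are given a sequence of $H$ items, each with a label in $[p]$ and a value. In time $O(KNH)$ we can compute lists $\cL_1,\ldots,\cL_N$ of at most $K$ values each, with the following property. In every matching between $S$ and the sequence of labels, all but $H/K+K\eta N$ pairs $(i,j)$ have the value of item $j$ in $\cL_i$.
\end{lemma}

\begin{proof}
Repeat $K$ times: find a largest matching between $S$ and the labels of the items not yet used, and for each of its pairs $(i,j)$ add the value of item $j$ to $\cL_i$.

Fix a matching $\cM$. Its pairs whose items are never used were available in every round, so there are at most $H/K$ of them. Now fix a round, and consider the pairs $(i,j)\in\cM$ whose item is assigned in this round to some $i'\ne i$. The pairs $(i,i')$ form a matching between $S$ and itself, so there are at most $\eta N$ of them.
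\end{proof}

\begin{thm}[\cite{Alo21}]\label{thm:exp}
For every even $d\ge4$ and every large enough $n$, one can construct in time $\poly(n)$ a $d$-regular bipartite graph with $n$ vertices on each side and second singular value at most $2\sqrt d$.
\end{thm}

These graphs are the double covers of the graphs in \cite{Alo21}. We use two standard consequences of the spectral bound.
\begin{itemize}
\item[(E1)] Sets $Y,Y'$ on opposite sides are joined by at most $d|Y||Y'|/n+2\sqrt{d|Y||Y'|}$ edges.
\item[(E2)] For every set $Y$ of right vertices, all but $n/(d\xi^2)$ left vertices have at least $(|Y|/n-\xi)d$ neighbors in $Y$. We say that these vertices \emph{sample} $Y$.
\end{itemize}
Finally, a set of integers is \emph{Sidon} if different ordered pairs of distinct elements have different differences. The greedy algorithm finds a Sidon set of size $p$ in $[0,p^3]$.

\subsection{Subfield-linear insdel codes}

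We may assume that $(1-\delta)/2>\eps$. Set $\xi=\eps/8$, let $d$ be the least even integer with $d\ge4/\xi^3$, and set
\[
k=\left\lfloor\left(\tfrac{1-\delta}{2}-3\xi\right)d\right\rfloor,\qquad r=\frac kd,\qquad \ell=\lceil1/\xi\rceil,\qquad K=2\ell,\qquad \eta=\frac{\xi}{6\ell^2}.
\]
Let $q=2^{O(d)}$ be a square prime power larger than both $2\cdot5^d$ and $(20/\xi)^2$. Let $\cB\subseteq\F^n$ be the code of Theorem~\ref{thm:outer} with $b=1$, $L=dK$ and $\kappa=1-2\xi$.

\paragraph{The base code.} Write $Z(f)$ for the set of positions at which a word $f$ is zero. For three words $f,g,h$, let $\mu_i$ be $0$ if none of $f_i,g_i,h_i$ is zero, $2$ if all three are zero, and $1$ otherwise. Put
\[
\mu(f,g,h)=\sum_i\mu_i=|Z(f)\cup Z(g)\cup Z(h)|+|Z(f)\cap Z(g)\cap Z(h)|.
\]
A \emph{planar triple} consists of three nonzero codewords whose $\F$-span has dimension at most two. If two of them are proportional, then $\mu(f,g,h)$ is the sum of the numbers of zeros of two of the words. Otherwise we may rescale so that $h=f+g$ with $f$ and $g$ independent.

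\begin{lemma}\label{lem:inner}
There is a $k\times d$ matrix over $\Fq$ in which every $k+1$ columns have rank $k$, and such that every planar triple in the code that it generates over $\F$ has $\mu(f,g,h)\le2k$.
\end{lemma}

\begin{proof}
Choose the matrix uniformly at random. The rank condition fails with probability at most $q^k2^dq^{-k-1}$. A \emph{pattern} assigns to each position $i$ one of five options: no condition, $f_i=0$, $g_i=0$, $f_i+g_i=0$, or $f_i=g_i=0$. These have costs $0,1,1,1,2$. The encodings $f,g$ of two fixed independent messages in $\Fq^k$ obey a fixed pattern of total cost above $2k$ with probability at most $q^{-2k-1}$. Since $(2^d+5^d)/q<1$, some matrix satisfies the rank condition and has no such pattern obeyed by an independent pair over $\Fq$.

Fix a pattern of cost above $2k$. The pairs of messages over $\Fq$ that obey it form a linear space on which all $2\times2$ minors of the pair vanish. The minors are quadratic forms, so they also vanish on the $\F$-span of this space. That span is the set of pairs over $\F$ that obey the pattern. This proves the bound for triples $(f,g,f+g)$ with $f,g$ independent. For the other planar triples it follows because nonzero codewords have at most $k$ zeros.
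\end{proof}

We find such a matrix by exhaustive search and use it in the construction of Alon, Edmonds and Luby \cite{AEL95}. That construction is known to lift properties of this kind from the inner code \cite{JMST25,GGH26}. We include the short argument for the case that we need.

Take the graph of Theorem~\ref{thm:exp} and $k$ codewords of $\cB$. At each left vertex $u$, encode their $u$th entries with the matrix, and write the resulting \emph{local word} on the $d$ edges at $u$. The $i$th symbol of the output consists of the $d$ elements on the edges at the right vertex $i$. This defines an $\F$-linear code $\cA\subseteq(\F^d)^n$ of rate at least $r(1-3\xi)\ge r-2\xi$.

\begin{lemma}\label{lem:base}
The code $\cA$ has the following properties.
\begin{enumerate}
\item Every nonzero codeword has at most $(r+\xi)n$ zeros.
\item Every planar triple has $\mu(f,g,h)\le2(r+\xi)n$.
\item Given a list of at most $K$ symbols for each position, one can find in time $O(n^3)$ a set of $O(1)$ codewords that contains every codeword agreeing with at least $(r+2\xi)n$ of the lists.
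\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero $f\in\cA$ has a nonzero local word at $2\xi n$ or more left vertices. By (E2), at most $\xi n/4$ left vertices fail to sample any given set. So some vertex with a nonzero local word samples $Z(f)$. That local word has at most $k$ zeros, which proves the first item.

For the second item we may assume that $h=f+g$. Choose a left vertex at which the local word of $f$ is nonzero and which samples the four sets
\[
Z(f)\cup Z(g)\cup Z(h),\quad Z(f)\cap Z(g)\cap Z(h),\quad Z(f)\cup Z(g),\quad Z(f)\cup Z(h).
\]
If all three local words are nonzero there, Lemma~\ref{lem:inner} gives $\mu(f,g,h)/n-2\xi\le2r$. If the local word of $g$ is zero, then those of $f$ and $h$ coincide, so $|Z(f)\cup Z(h)|\le(r+\xi)n$. Hence $\mu(f,g,h)\le|Z(f)\cup Z(h)|+|Z(g)|\le2(r+\xi)n$. The case in which the local word of $h$ is zero is symmetric.

For the third item, let $W_u$ be the $\Fq$-span of the at most $dK$ elements that the lists propose for the edges at $u$. If $u$ samples the set of agreements, then more than $k$ entries of its local word lie in $W_u$. The $k$ elements encoded at $u$ are $\Fq$-linear combinations of these entries, so they lie in $W_u$ as well. This holds for more than $(1-\xi)n$ vertices $u$. Thus all $k$ underlying codewords of $\cB$ appear in the list of Theorem~\ref{thm:outer}(3), and we try all combinations.
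\end{proof}

\begin{cnst}\label{cnst:sub}
Let $S\in[p]^n$ be $\eta$-self-matching. Let $\varphi$ map $[p]$ bijectively onto a Sidon set in $[0,p^3]$, and put $s_i=\varphi(S_i)$ and $M=\lceil p^3/\xi\rceil$. For $c^{(0)},\ldots,c^{(M-1)}\in\cA$, write $c=\sum_tc^{(t)}X^t$, so that each $c_i$ is a polynomial in $X$ with coefficients in $\F^d$. The code $\cC'$ consists of the words
\[
x=\left(X^{s_1}c_1,\ X^{s_2}c_2,\ \ldots,\ X^{s_n}c_n\right).
\]
Each symbol has degree less than $M+p^3$. We identify the $\F$-space of such polynomials with the extension $\F'$ of $\F$ of degree $d(M+p^3)$.
\end{cnst}

We write $\ord$ for the least exponent of $X$ with a nonzero coefficient, with $\ord0=\infty$. If $\ord c=t$, we call $f=c^{(t)}$ the \emph{leading word} of $c$. The basic observation is that
\begin{equation}\label{eq:ord}
\ord x_i\ge s_i+t,\quad\text{with equality if and only if }f_i\ne0.
\end{equation}

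\begin{claim}\label{clm:shift}
Let $\Delta$ be an integer and let $n\ge1/\eta$. A monotone set of pairs $(i,j)$ with $i\ne j$ and $s_i-s_j=\Delta$ has size at most $2\eta n$.
\end{claim}

\begin{proof}
If $\Delta=0$, the set is a matching between $S$ and itself. Otherwise $\Delta$ determines $S_i$, by the Sidon property. A letter occurs at most $\eta n+1$ times in $S$, because we can match each occurrence to the next one.
\end{proof}

\begin{prop}\label{prop:subdist}
Distinct $x,y\in\cC'$ satisfy $\LCS(x,y)<(1-\delta)n$.
\end{prop}

\begin{proof}
Let $\cM$ be a matching between $x$ and $y$. Since $2r\le1-\delta-6\xi$, it suffices to show that $|\cM|\le(2r+4\xi)n$. If one of the words is zero, this follows from \eqref{eq:ord} and Lemma~\ref{lem:base}(1). Otherwise let $x$ and $y$ come from $c$ and $c'$. Let $t,t',t''$ be the orders of $c,c',c-c'$, and let $f,g,h$ be their leading words. Then \eqref{eq:ord} applies to each of $x$, $y$ and $x-y$.

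\emph{Case 1: $t\ne t'$.} At most $2(r+\xi)n$ pairs $(i,j)\in\cM$ have $f_i=0$ or $g_j=0$. Every other pair satisfies $s_i-s_j=t'-t\ne0$, so Claim~\ref{clm:shift} bounds the number of these by $2\eta n$.

\emph{Case 2: $t=t'$.} Either $t''=t$ and $h=f-g$, or $t''>t$ and $f=g$. In both cases $(f,g,h)$ is a planar triple, so $\sum_i\mu_i\le2(r+\xi)n$. We charge the pairs of $\cM$ to this sum.

If $(i,i)\in\cM$, then $h_i=0$ and so $\mu_i\ge1$. View the other pairs $(i,j)$ as directed edges $i\to j$ on $[n]$. By monotonicity they form vertex-disjoint paths, and these paths avoid every $i$ with $(i,i)\in\cM$. Delete every $\ell$th edge of each path. This removes at most $\xi n$ edges and leaves paths with fewer than $\ell$ edges.

Call a remaining path \emph{exceptional} if it contains distinct vertices $i,j$ with
\[
s_i-s_j\in\{0,\ t''-t,\ t-t''\}.
\]
For each $e<\ell$, the pairs $(i,j)$ such that $j$ is reached from $i$ in exactly $e$ steps form a monotone set. By Claim~\ref{clm:shift} there are at most $6\ell\eta n$ exceptional paths. Together they have at most $6\ell^2\eta n=\xi n$ edges.

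We show that on any other path, between two vertices with $\mu_i=0$ there is a vertex with $\mu_i=2$. Suppose that $i_0\to i_1\to\cdots\to i_e$ is a segment whose endpoints have $\mu_i=0$ and whose interior vertices have $\mu_i\le1$. Give the edge $i_{j-1}\to i_j$ the \emph{height} $\ord x_{i_{j-1}}=\ord y_{i_j}$. By \eqref{eq:ord}, the first edge has height $s_{i_0}+t$ and the last edge has height $s_{i_e}+t$.

Consider an interior vertex $i$ whose two edges have different heights. The smaller height is $\min\{\ord x_i,\ord y_i\}=\ord(x_i-y_i)$. If $f_i\ne0$ or $g_i\ne0$, it equals $s_i+t$. Otherwise $h_i\ne0$, and it equals $s_i+t''$.

Now let $\nu$ be the least height on the segment, which is finite, and take a maximal run of consecutive edges of height $\nu$. Each of the two end vertices $i$ of the run is either an endpoint of the segment or an interior vertex of the kind just considered. Hence both satisfy $\nu-s_i\in\{t,t''\}$. So the path is exceptional, a contradiction.

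On a non-exceptional path, then, the vertices with $\mu_i=0$ outnumber those with $\mu_i=2$ by at most one. Hence the sum of $\mu_i$ over the path is at least its number of edges. Altogether, $|\cM|\le\sum_i\mu_i+2\xi n\le(2r+4\xi)n$.
\end{proof}

\begin{alg}[Decode $\cC'$]\label{alg:sub}
The input is a string $z$ over $\F'$.
\begin{enumerate}
\item For each $t\in\{0,\ldots,M-1\}$ do the following.
\begin{enumerate}
\item For each $j$ such that $\ord z_j=t+\varphi(\tau)$ for some $\tau\in[p]$, create an item with label $\tau$ and value $z_j/X^{\varphi(\tau)}$.
\item Compute lists $\cL_1,\ldots,\cL_n$ by Lemma~\ref{lem:repos}.
\item For each $j<M$, apply Lemma~\ref{lem:base}(3) to the coefficients of $X^j$ in these lists, obtaining candidates for $c^{(j)}$. Encode all combinations of candidates.
\end{enumerate}
\item Among these codewords and the zero word, return the one closest to $z$ in edit distance.
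\end{enumerate}
\end{alg}

\begin{prop}\label{prop:subdec}
Algorithm~\ref{alg:sub} decodes $\cC'$ from $\delta n$ insdel errors in time $O(n^3)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:subdist}, it suffices to show that a nonzero transmitted codeword is among the $O(1)$ candidates. Consider the iteration $t=\ord c$, and let $f$ be the leading word of $c$. At least $(1-\delta)n$ symbols $x_i$ survive in $z$, and at least $(1-\delta-r-\xi)n$ of them have $f_i\ne0$. By \eqref{eq:ord}, each of the latter creates an item with label $S_i$ and value $c_i$. There are at most $|z|\le2n$ items, so Lemma~\ref{lem:repos} misses at most $2n/K+K\eta n\le2\xi n$ of these values. Thus $c_i\in\cL_i$ for at least $(1-\delta-r-3\xi)n\ge(r+2\xi)n$ positions, and every $c^{(j)}$ is found. The running time is dominated by the $M^2=O(1)$ applications of Lemma~\ref{lem:base}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
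The code $\cC'$ is $\F$-linear. Its rate is at least
\[
(r-2\xi)\frac{M}{M+p^3}\ge r-3\xi\ge\frac{1-\delta}{2}-7\xi .
\]
Each of $d$, $p$, $M$, $m$ and $\log q$ is $\poly(1/\eps)$, which gives the bounds on $\F'$. Proposition~\ref{prop:subdec} completes the proof.
\end{proof}

\subsection{Full linear insdel codes}

We may assume that $\cR(\delta)>\eps$. Depending on which term attains the maximum in $\cR(\delta)$, we are in one of two cases:
\[
\text{(i)}\quad a=2,\quad \kappa^*=1-4\delta;\qquad\qquad
\text{(ii)}\quad a\ge2,\quad \kappa^*=\frac{a(1-\delta)-1}{2(a-1)}.
\]
In both cases $\cR(\delta)=\kappa^*/a$ and $\kappa^*<1$, so $a<1/\eps$. We choose the parameters afresh:
\[
\xi=\frac\eps3,\quad \kappa=\kappa^*-5\xi>0,\quad b=\left\lceil\frac1\xi\right\rceil,\quad w=\left\lceil\frac{2a}\xi\right\rceil,\quad K=\left\lceil\frac{2aw}\xi\right\rceil,\quad \eta=\frac\xi K.
\]

\begin{cnst}\label{cnst:full}
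Let $p$ be as in Theorem~\ref{thm:sync}. Let $q=\poly(1/\eps)$ be a square prime power larger than both $2(pa)^3+1$ and $(20/\xi)^2$. Raise a generator of $\Fq^*$ to the elements of a Sidon set of size $pa$ in $[0,(pa)^3]$. This gives elements $\gamma_{\tau,\alpha}\in\Fq^*$, for $\tau\in[p]$ and $\alpha\in[a]$, such that
\begin{equation}\label{eq:ratio}
\text{for }\alpha<\beta,\text{ the ratio }\gamma_{\tau,\beta}/\gamma_{\tau,\alpha}\text{ determines }(\tau,\alpha,\beta).
\end{equation}
Let $\cB\subseteq\F^N$ be the code of Theorem~\ref{thm:outer} with parameters $\xi,b,\kappa$ and $L=K$, and let $S\in[p]^N$ be $\eta$-self-matching. The code $\cC''\subseteq\F^n$, where $n=aN$, is obtained by replacing each entry $c_u$ of $c\in\cB$ with the \emph{group}
\[
\gamma_{S_u,1}\,c_u,\quad \gamma_{S_u,2}\,c_u,\quad\ldots,\quad\gamma_{S_u,a}\,c_u .
\]
\end{cnst}

\begin{prop}\label{prop:fulldist}
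Distinct $x,y\in\cC''$ satisfy $\LCS(x,y)<(1-\delta)n$.
\end{prop}

\begin{proof}
Let $x$ and $y$ come from $c$ and $c'$. By symmetry we may assume that $c\ne0$. Take a matching between $x$ and $y$. Discard each pair that joins the $\alpha$th symbol of a group $u$ of $x$ to the $\alpha$th symbol of a group $v$ of $y$, where $u\ne v$ and $S_u=S_v$. For each $\alpha$ these pairs $(u,v)$ form a matching between $S$ and itself, so we discard at most $a\eta N\le\xi N$ pairs. Let $\cM$ be what remains. It suffices to show that
\begin{equation}\label{eq:goal}
|\cM|<(1-\delta)n-\xi N.
\end{equation}

Form a bipartite multigraph with one edge for each pair of $\cM$. Its left vertices are the groups $u$ of $x$, with \emph{values} $c_u$. Its right vertices are the groups $v$ of $y$, with values $c'_v$. The values in a connected component are $\Fq^*$-multiples of one another. Call a component \emph{live} if its values are nonzero. Isolated vertices count as components. By monotonicity, no two edges \emph{cross}: there are no edges $(u,v),(u',v')$ with $u<u'$ and $v>v'$. We record three facts.

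\begin{itemize}
\item[(F1)] \emph{After parallel edges are merged, the graph is a forest.} On a cycle, let $u$ be the least left vertex and let $v<v'$ be its neighbors. The other edge of the cycle at $v$ would cross $(u,v')$.

\item[(F2)] \emph{If $u$ and $v$ are joined by parallel edges in a live component, then $u=v$ and $c_u=c'_u$.} Suppose the edges match the symbols $\alpha<\beta$ of group $u$ to the symbols $\alpha'<\beta'$ of group $v$. Dividing the two equalities and using \eqref{eq:ratio} gives $(S_u,\alpha,\beta)=(S_v,\alpha',\beta')$. Hence $c_u=c'_v$, and $u=v$ because the pairs were not discarded.

\item[(F3)] \emph{Split each side into blocks of $b$ consecutive vertices. For any set of $T$ components and either side, there are at most $T+N/b$ incidences between these components and the blocks of that side.} A component with vertices on both sides of a block boundary contains a vertex with neighbors on both sides of that boundary. Two such components would have crossing edges. So each boundary is straddled by at most one component.
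\end{itemize}

\emph{Case (i).} Here every vertex has degree at most two. By (F1) and (F2), a live component is either a tree or a double edge between the two copies of an index $u$ with $c_u=c'_u$. Let $T$ be the number of live trees. A tree with $j$ vertices covers $2j$ symbols and matches $2(j-1)$ of them, so it leaves exactly two symbols unmatched. The two words have $2(n-|\cM|)$ unmatched symbols in total, and therefore $T\le n-|\cM|$.

Choose one value from each live tree. The entries of $c-c'$ in a block lie in the $\Fq$-span of the values chosen from the trees that meet this block on the left or on the right. By (F3) and Theorem~\ref{thm:outer}(2),
\[
(4\delta+5\xi)N=(1-\kappa)N\le\wt_b(c-c')\le2T+2N/b\le2(n-|\cM|)+2\xi N .
\]
Since $n=2N$, we get $|\cM|\le(1-\delta)n-\frac32\xi N$, which implies \eqref{eq:goal}.

\emph{Case (ii).} Let $T$ be the number of live components. By (F3),
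\[
T\ge\wt_b(c)-N/b\ge(1-\kappa-\xi)N.
\]
Let $Z$ and $Z'$ be the numbers of zeros of $c$ and $c'$, and note that $Z\le\kappa N$. The components that are not live have at most $a\min\{Z,Z'\}$ edges. The live components have $2N-Z-Z'$ vertices, so by (F1) they have $2N-Z-Z'-T$ edges after merging. By (F2), their parallel edges occur only at the at most $\kappa N$ zeros of $c-c'$, and each such zero contributes at most $a-1$ further edges. Hence
\begin{align*}
|\cM|&\le(a-2)\min\{Z,Z'\}+2N-T+(a-1)\kappa N\\
&\le N+2(a-1)\kappa N+\xi N\\
&=(1-\delta)n-10(a-1)\xi N+\xi N ,
\end{align*}
which implies \eqref{eq:goal}.
\end{proof}

\begin{alg}[Decode $\cC''$]\label{alg:full}
The input is a string $z$ over $\F$.
\begin{enumerate}
\item Go over the pairs $j<j'\le j+w$ in lexicographic order. If $z_j\ne0$ and $z_{j'}/z_j=\gamma_{\tau,\beta}/\gamma_{\tau,\alpha}$ for some $\tau$ and $\alpha<\beta$, create an item with label $\tau$ and value $z_j/\gamma_{\tau,\alpha}$.
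\item Compute lists $\cL_1,\ldots,\cL_N$ by Lemma~\ref{lem:repos}, and let $W_u$ be the $\Fq$-span of $\cL_u$.
\item Apply Theorem~\ref{thm:outer}(3) to $W_1,\ldots,W_N$. Encode the candidates and return the one closest to $z$ in edit distance.
\end{enumerate}
\end{alg}

\begin{prop}\label{prop:fulldec}
Algorithm~\ref{alg:full} decodes $\cC''$ from $\delta n$ insdel errors in time $O(n^3)$.
\end{prop}

\begin{proof}
Let $c$ be the outer codeword that was sent. At least $(1-\delta)n$ symbols survive in $z$. So the number of groups with at least two survivors is at least
\[
\frac{(1-\delta)n-N}{a-1}=\frac{a(1-\delta)-1}{a-1}\,N\ge\kappa^*N ,
\]
in both cases (i) and (ii). For each such group $u$, let $j<j'$ be the positions in $z$ of its first two survivors. The intervals $[j,j']$ are disjoint and $|z|\le2n$, so at most $2n/w\le\xi N$ of them have $j'-j>w$.

Consider the remaining groups. If $c_u=0$, then $c_u\in W_u$. Otherwise, by \eqref{eq:ratio}, the pair $j<j'$ creates an item with label $S_u$ and value $c_u$, and these items appear in increasing order of $u$. There are at most $2nw$ items in all, so Lemma~\ref{lem:repos} misses at most $2nw/K+K\eta N\le2\xi N$ of these values. Thus $c_u\in W_u$ for at least $(\kappa^*-3\xi)N\ge(\kappa+\xi)N$ indices, and $c$ is a candidate. By Proposition~\ref{prop:fulldist} the algorithm returns its encoding. The first two steps take time $O(n^2)$ and the third takes time $O(n^3)$.
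\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
The code $\cC''$ is linear over its alphabet $\F$. Its rate is at least $(\kappa-\xi)/a=\cR(\delta)-6\xi/a\ge\cR(\delta)-\eps$. Both $q$ and $m$ are $\poly(1/\eps)$, so $|\F|=2^{\poly(1/\eps)}$. Proposition~\ref{prop:fulldec} completes the proof.
\end{proof}

\section{The Outer Code}\label{sec:outer}

We now prove Theorem~\ref{thm:outer}. The algebraic part is a one-point version of the linearized AG codes of \cite{BC24}, which extend linearized Reed--Solomon codes \cite{Mar18}; see also \cite{BBGM26}. We derive the properties that we need directly.

The interpolation step follows Guruswami and Xing \cite{GX13}, whose approach was applied to linearized Reed--Solomon codes in \cite{SYZ26}. Those works shorten the output list by passing to a subcode that is linear only over a subfield. We must keep full linearity, so we use an expander code instead.

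\subsection{The precode}

The next lemma adapts the argument of Hemenway and Wootters \cite{HW18} for list recovery of expander codes.

\begin{lemma}\label{lem:precode}
Let $w$ be a positive integer and let $\F=\F_{q^m}$ with $m\ge32w/\xi$. For every large enough $N$ there is an explicit $\F$-linear code $\cP\subseteq\F^N$ of codimension at most $\xi N/2$ with the following property. Suppose that $V\subseteq\cP$ is an $\Fq$-subspace whose projection to each coordinate has dimension at most $w$, and whose nonzero vectors have Hamming weight at least $\xi N$. Then $\dim_{\Fq}V=O(1)$.
\end{lemma}

\begin{proof}
Put $Q=|\F|$, $t=\lceil32w/\xi\rceil$ and $\Theta=q^{(wt)^2}$. Let $d$ be an even integer larger than $(12\Theta/\xi)^2$.

Call a $t$-tuple of vectors in $\F^d$ \emph{thin} if, in each coordinate, its entries span an $\Fq$-space of dimension at most $w$. There are at most $(Q^wq^{wt})^d\le Q^{\xi td/16}$ thin tuples. A random matrix over $\F$ with $\lceil\xi d/8\rceil$ rows annihilates a given $\F$-independent $t$-tuple with probability at most $Q^{-\xi td/8}$. So some such matrix $H$ annihilates no thin $\F$-independent tuple. We find it by exhaustive search.

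Take the graph of Theorem~\ref{thm:exp} with $n_0=\lceil N/d\rceil$ vertices on each side. Identify the coordinates with $N$ of its edges, and put $0$ on the other edges. Let $\cP$ consist of the words whose restriction to the edges at each vertex is annihilated by $H$. Its codimension is at most $2n_0\lceil\xi d/8\rceil\le\xi N/2$.

Let $V$ be as in the statement. Its restriction to the edges at a vertex has an $\F$-span of dimension less than $t$. So this restriction is determined by fewer than $t$ coordinates, and its $\Fq$-dimension is at most $wt$. Color each edge $e$ by the subspace $\{v\in V:v_e=0\}$. The colors at a vertex are preimages of subspaces of the restriction, so each vertex sees at most $\Theta$ colors.

Let $Y_\chi$ be the set of vertices that see the color $\chi$. Then $\sum_\chi|Y_\chi|\le2\Theta n_0$. Call $\chi$ \emph{small} if $|Y_\chi|\le n_0/\sqrt d$. By (E1), a small color appears on at most $3\sqrt d\,|Y_\chi|$ edges. So the small colors cover at most $6\Theta\sqrt d\,n_0\le12\Theta N/\sqrt d<\xi N$ edges. There are at most $2\Theta\sqrt d$ other colors, and each is a subspace of codimension at most $w$ in $V$. A vector in their intersection has weight less than $\xi N$, so it is zero. Hence $\dim_{\Fq}V\le2w\Theta\sqrt d$.
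\end{proof}

\subsection{Construction of the code}

We use the Garcia--Stichtenoth tower, and refer to \cite{Sti09} for background on function fields.

\begin{thm}[\cite{GS96,SAKSD01}]\label{thm:gs}
Let $q$ be a square prime power. For infinitely many $\nu_0$ there is a function field $\K/\Fq$ of genus $g\le\nu_0/(\sqrt q-1)$ with distinct rational places $P_\infty,P_1,\ldots,P_{\nu_0}$. For every $j<\nu_0$, the values at $P_1,\ldots,P_{\nu_0}$ of a basis of the Riemann--Roch space of $jP_\infty$ can be computed in time $\poly(\nu_0)$.
\end{thm}

Let $\cO$ be the ring of functions in $\K$ with no pole other than $P_\infty$. Write $\pol f$ for the order of the pole of $f$ at $P_\infty$. All but $g$ nonnegative integers are pole orders of functions in $\cO$, including every integer that is at least $2g$. Choose $h\equiv1\pmod b$ with $2g<h\le2g+b$, and choose $u\in\cO$ with $\pol u=h$. Discard the at most $h$ places $P_i$ at which $u$ vanishes. Let $\nu$ be the number of places that remain, and put $N=b\nu$. Below, $P$ ranges over these places. Since $\sqrt q\ge20/\xi$, for large $\nu_0$ we have
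\begin{equation}\label{eq:genus}
b(g+h)\le\xi N/4 .
\end{equation}

Let $\E=\F_{q^b}$ and let $\sigma(z)=z^q$. The ring $\E\otimes_{\Fq}\cO$ lies in a constant field extension of $\K$. It has the same pole orders as $\cO$, and $\sigma$ acts on it through the first factor and preserves $\pol$. Let $\Lambda$ be the ring of expressions
\[
A=\sum_{j=0}^{b-1}f_jT^j,\qquad f_j\in\E\otimes\cO,
\]
with the multiplication rules $Tf=\sigma(f)T$ and $T^b=u$. The subring $\cO$ is central, and $\Lambda$ is a free $\cO$-module of rank $b^2$. We view $\Lambda$ as a left $\E$-space. For $A\ne0$ define
\[
\deg A=\max_{j:\,f_j\ne0}\,(b\cdot\pol f_j+jh).
\]
Different values of $j$ give different residues modulo $b$, so $A$ has a unique leading term. It follows that $\deg(AA')=\deg A+\deg A'$, and that $\Lambda$ has no zero divisors.

Let $\Gamma$ be the set of degrees of nonzero elements. Each degree in $\Gamma$ adds one to the $\E$-dimension of the space $\Lambda_k$ of elements of degree at most $k$. In each residue class modulo $b$, the set $\Gamma$ misses at most $g+h$ nonnegative integers. By \eqref{eq:genus},
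\begin{equation}\label{eq:dim}
\dim_\E\Lambda_k\ge k+1-\xi N/4 .
\end{equation}

For each $P$, choose $\lambda_P\in\E$ whose norm to $\Fq$ is $u(P)$, and define
\[
A_P=\sum_jf_j(P)\,(\lambda_P\sigma)^j\ \in\ \End_{\Fq}(\E).
\]
Since $(\lambda_P\sigma)^b=u(P)$, the map $A\mapsto A_P$ is an $\E$-linear ring homomorphism. The joint map $\Lambda\to\bigoplus_P\End_{\Fq}(\E)$ is onto. Indeed, the values $f_j(P)$ can be prescribed arbitrarily by the Chinese remainder theorem, and $1,\sigma,\ldots,\sigma^{b-1}$ is an $\E$-basis of $\End_{\Fq}(\E)$.

\begin{cnst}\label{cnst:outer}
Set $k=\lfloor\kappa N\rfloor$, $s=\lceil4L/\xi\rceil$ and $w=sb^2$. Let $m=bM$ be the least multiple of $b$ with $m\ge32w/\xi$, and note that $M\ge s$. Fix a basis $\beta_1,\ldots,\beta_b$ of $\E$ over $\Fq$. Identify $\F=\F_{q^m}$ with $\E^M$ by choosing a basis over $\E$. Let $\cB_0\subseteq\F^N$ consist of the words with entries
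\[
c_{P,i}=\bigl((A_1)_P(\beta_i),\ldots,(A_M)_P(\beta_i)\bigr),\qquad A_1,\ldots,A_M\in\Lambda_k .
\]
For each $P$, the entries $c_{P,1},\ldots,c_{P,b}$ form one block. Let $\cB=\cB_0\cap\cP$, where $\cP$ is the code of Lemma~\ref{lem:precode}.
\end{cnst}

The code $\cB_0$ is the $\F$-span of the $\E$-linear code $\{(A_P(\beta_i))_{P,i}:A\in\Lambda_k\}$. Hence $\cB_0$ and $\cB$ are $\F$-linear. Theorem~\ref{thm:gs} provides the values of $u$ and of a basis of $\Lambda_j$ for every $j<N$, so both codes are explicit.

\subsection{Analysis}

The following lemma is the analogue of the degree bound on the number of roots of a polynomial.

\begin{lemma}\label{lem:roots}
Every nonzero $A\in\Lambda$ satisfies $\sum_P\dim_{\Fq}\ker A_P\le\deg A$.
\end{lemma}

\begin{proof}
Put $e=\deg A$. The left ideal $\Lambda A$ contains an element of every degree in $\Gamma+e$. So its codimension over $\E$ is at most $|\Gamma\setminus(\Gamma+e)|$. This number equals $e$: for $e>0$, the set $\Gamma\setminus(\Gamma+e)$ consists of the least element of $\Gamma$ in each residue class modulo $e$.

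Restricting each $A'_P$ to $\ker A_P$ defines an $\E$-linear map $A'\mapsto(A'_P|_{\ker A_P})_P$ from $\Lambda$ onto $\bigoplus_P\Hom_{\Fq}(\ker A_P,\E)$. This map vanishes on $\Lambda A$, and its target has $\E$-dimension $\sum_P\dim_{\Fq}\ker A_P$.
\end{proof}

Put $\Delta=\lfloor\xi N/2\rfloor$, so that $k+\Delta<(\kappa+\xi)N\le N$. We write $v^{(1)},\ldots,v^{(M)}\in\E$ for the components of $v\in\F$.

\begin{alg}[List recover $\cB$]\label{alg:outer}
The input consists of $\Fq$-subspaces $W_{P,i}\subseteq\F$ of dimension at most $L$.
\begin{enumerate}
\item For each $J\subseteq[M]$ of size $s$, find elements $U_{J,j}\in\Lambda_\Delta$ for $j\in J$, not all zero, such that
\begin{equation}\label{eq:interp}
\sum_{j\in J}(U_{J,j})_P\bigl(v^{(j)}\bigr)=0
\end{equation}
for all $(P,i)$ and all $v\in W_{P,i}$.
\item Output the $\Fq$-space $V$ of all $c\in\cB$ such that \eqref{eq:interp} holds with $v=c_{P,i}$ for all $J$ and all $(P,i)$.
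\end{enumerate}
\end{alg}

\begin{prop}\label{prop:recover}
Algorithm~\ref{alg:outer} runs in time $O(N^3)$. The space $V$ has dimension $O(1)$, and it contains every $c\in\cB$ with $c_{P,i}\in W_{P,i}$ for at least $(\kappa+\xi)N$ pairs $(P,i)$.
\end{prop}

\begin{proof}
It is enough to impose \eqref{eq:interp} on a basis of each $W_{P,i}$. For each $J$, this gives at most $LN$ homogeneous linear equations over $\E$. By \eqref{eq:dim} there are more than $s\xi N/4\ge LN$ unknowns, so the first step succeeds. The algorithm solves $O(1)$ linear systems of size $O(N)$.

Let $c\in\cB$ come from $(A_1,\ldots,A_M)$, and put $B_J=\sum_{j\in J}U_{J,j}A_j\in\Lambda_{k+\Delta}$. Equation \eqref{eq:interp} with $v=c_{P,i}$ says exactly that $(B_J)_P(\beta_i)=0$. By Lemma~\ref{lem:roots}, if this holds for more than $k+\Delta$ pairs $(P,i)$, then $B_J=0$. So every codeword with $(\kappa+\xi)N$ agreements lies in $V$. Moreover, every codeword in $V$ satisfies
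\begin{equation}\label{eq:rel}
\sum_{j\in J}U_{J,j}A_j=0\qquad\text{for all }J.
\end{equation}

It remains to bound the dimension of $V$. The algebra $D=\K\otimes_\cO\Lambda$ has dimension $b^2$ over $\K$ and has no zero divisors, so it is a division ring. The solutions of \eqref{eq:rel} in $D^M$ form a right $D$-space. If its dimension were at least $s$, then by Gaussian elimination it would project onto $D^J$ for some $J$ of size $s$. This would force $U_{J,j}=0$ for all $j\in J$. So its dimension over $\K$ is less than $sb^2=w$.

Take any $w$ codewords in $V$, and fix $P$. Their tuples $(A_1,\ldots,A_M)$ satisfy a nontrivial $\K$-linear relation. Scale the relation so that its coefficients are regular at $P$ and do not all vanish there. Evaluating at $P$ gives a nontrivial $\Fq$-linear relation among the entries of the $w$ codewords at each position $(P,i)$. Thus the projection of $V$ to each coordinate has dimension less than $w$. By Lemma~\ref{lem:roots}, every nonzero vector of $V$ has Hamming weight at least $N-k\ge\xi N$. Lemma~\ref{lem:precode} now gives $\dim_{\Fq}V=O(1)$.
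\end{proof}

\subsection{Proof of Theorem~\ref{thm:outer}}

Let $c\in\cB_0$ come from a tuple with $A_j\ne0$. Projecting to the $j$th component shows that the block of $c$ at $P$ spans an $\Fq$-space of dimension at least $b-\dim\ker(A_j)_P$. By Lemma~\ref{lem:roots}, $\wt_b(c)\ge N-k\ge(1-\kappa)N$, which is the second item.

In particular, distinct tuples give distinct words. So $\dim_\F\cB_0=\dim_\E\Lambda_k\ge(\kappa-\xi/4)N$ by \eqref{eq:dim}. Intersecting with $\cP$ costs at most $\xi N/2$ dimensions, which gives the first item. The third item is Proposition~\ref{prop:recover}, and $m=\poly(b,L,1/\xi)$ by Construction~\ref{cnst:outer}. \qed

\section{Open questions}\label{sec:open}

The main remaining problem is to achieve the rate of Theorem~\ref{thm:sub} with codes that are linear over their whole alphabet. Our proof of that theorem does not extend to this case, because multiplication by elements of $\F'$ does not preserve orders of vanishing.

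For large $\delta$, such a result cannot come from concatenation with short inner codes that withstand the noise by themselves. Suppose that a linear code corrects a $\delta$ fraction of deletions, and that it splits into blocks of length $o(n)$, on each of which it has rate at most $r$. No nonzero codeword vanishes on the first $(1-\delta)n$ positions, so the code has rate at most $r(1-\delta)+o(1)$. If each block can itself be recovered from a $\delta$ fraction of deletions, then $r\le1-\delta$, and the rate is at most $(1-\delta)^2+o(1)$. Theorem~\ref{thm:full} is within a factor of $8$ of this limit for every $\delta$.

We also do not know whether the half-Singleton bound can be approached over fields of size $\poly(1/\eps)$, even non-constructively. Finally, it would be interesting to carry the improvement of Theorem~\ref{thm:full} over to binary linear codes.

\begin{thebibliography}{CHLSW19}

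\bibitem[AEL95]{AEL95}
N.~Alon, J.~Edmonds, and M.~Luby. Linear time erasure codes with nearly optimal recovery. In \emph{FOCS}, 1995.

\bibitem[AGFC07]{AGFC07}
K.~A.~S. Abdel-Ghaffar, H.~C. Ferreira, and L.~Cheng. On linear and cyclic codes for correcting deletions. In \emph{ISIT}, 2007.

\bibitem[Alo21]{Alo21}
N.~Alon. Explicit expanders of every degree and size. \emph{Combinatorica}, 41, 2021.

\bibitem[BBGM26]{BBGM26}
P.~Beelen, E.~Berardini, A.~Gruica, and M.~Montanucci. Explicit and asymptotically good constructions of algebraic geometry codes in the sum-rank metric. arXiv:2606.09448, 2026.

\bibitem[BC24]{BC24}
E.~Berardini and X.~Caruso. Algebraic geometry codes in the sum-rank metric. \emph{IEEE Trans. Inf. Theory}, 70, 2024.

\bibitem[CGHL21]{CGHL21}
K.~Cheng, V.~Guruswami, B.~Haeupler, and X.~Li. Efficient linear and affine codes for correcting insertions/deletions. In \emph{SODA}, 2021.

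\bibitem[CGLZ24]{CGLZ24}
R.~Con, Z.~Guo, R.~Li, and Z.~Zhang. Random Reed--Solomon codes achieve the half-Singleton bound for insertions and deletions over linear-sized alphabets. arXiv:2407.07299, 2024.

\bibitem[CHLSW19]{CHLSW19}
K.~Cheng, B.~Haeupler, X.~Li, A.~Shahrasbi, and K.~Wu. Synchronization strings: Highly efficient deterministic constructions over small alphabets. In \emph{SODA}, 2019.

\bibitem[CJLWZ23]{CJLWZ23}
K.~Cheng, Z.~Jin, X.~Li, Z.~Wei, and Y.~Zheng. Linear insertion deletion codes in the high-noise and high-rate regimes. arXiv:2303.17370, 2023.

\bibitem[CST22]{CST22}
R.~Con, A.~Shpilka, and I.~Tamo. Explicit and efficient constructions of linear codes against adversarial insertions and deletions. arXiv:2201.06130, 2022.

\bibitem[GCY25]{GCY25}
R.~Gross, R.~Con, and E.~Yaakobi. Improved constructions of linear codes for insertions and deletions. arXiv:2509.26077, 2025.

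\bibitem[GGH26]{GGH26}
R.~Goyal, V.~Guruswami, and J.-T. Hsieh. Explicit constant-alphabet subspace design codes. arXiv:2604.15218, 2026.

\bibitem[GS96]{GS96}
A.~Garcia and H.~Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. \emph{J. Number Theory}, 61, 1996.

\bibitem[GX13]{GX13}
V.~Guruswami and C.~Xing. List decoding Reed--Solomon, algebraic-geometric, and Gabidulin subcodes up to the Singleton bound. In \emph{STOC}, 2013.

\bibitem[HS17]{HS17}
B.~Haeupler and A.~Shahrasbi. Synchronization strings: Codes for insertions and deletions approaching the Singleton bound. In \emph{STOC}, 2017. Full version: arXiv:1704.00807.

\bibitem[HSS18]{HSS18}
B.~Haeupler, A.~Shahrasbi, and M.~Sudan. Synchronization strings: List decoding for insertions and deletions. arXiv:1802.08663, 2018.

\bibitem[HW18]{HW18}
B.~Hemenway and M.~Wootters. Linear-time list recovery of high-rate expander codes. \emph{Information and Computation}, 261, 2018.

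\bibitem[JMST25]{JMST25}
F.~G. Jeronimo, T.~Mittal, S.~Srivastava, and M.~Tulsiani. Explicit codes approaching generalized Singleton bounds. In \emph{STOC}, 2025.

\bibitem[Mar18]{Mar18}
U.~Mart\'inez-Pe\~nas. Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring. \emph{J. Algebra}, 504, 2018.

\bibitem[SAKSD01]{SAKSD01}
K.~W. Shum, I.~Aleshnikov, P.~V. Kumar, H.~Stichtenoth, and V.~Deolalikar. A low-complexity algorithm for the construction of algebraic-geometric codes better than the Gilbert--Varshamov bound. \emph{IEEE Trans. Inf. Theory}, 47, 2001.

\bibitem[Sti09]{Sti09}
H.~Stichtenoth. \emph{Algebraic Function Fields and Codes}. Springer, second edition, 2009.

\bibitem[SYZ26]{SYZ26}
K.~Shang, C.~Yuan, and R.~Zhu. Explicit list-decodable linearized Reed--Solomon and folded linearized Reed--Solomon subcodes. arXiv:2602.05462, 2026.

\bibitem[VHT26]{VHT26}
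N.~Verma, C.~Hollanti, and R.~Tajeddine. Algebraic geometry codes approach the half-Singleton bound with constant field size. arXiv:2609.05017, 2026.

\end{thebibliography}

\end{document}
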